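\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\HC}{\mathcal H_\infty}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}{Lemma}[section]

\title[A short proof of the Bergweiler--Kotus bound]
{A short proof of the Bergweiler--Kotus bound for the Hausdorff
dimension of escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental meromorphic function of finite order $\rho$
in the Eremenko--Lyubich class which does not have the asymptotic value
$\infty$ and has only finitely many poles of multiplicity greater
than~$M$. Bergweiler and Kotus proved that its escaping set has Hausdorff
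dimension at most $2M\rho/(2+M\rho)$, and that in the limit $R\to\infty$
the same bound holds for the set of points whose orbits eventually stay
outside the disc of radius~$R$. We give a short proof which needs neither
distortion theorems nor compositions of inverse branches. After a change
of variable, a single application of $f$ shows that the relevant set has
at most half its own Hausdorff content. The same variable leads to a short
proof that the bound is sharp.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f$ be a transcendental meromorphic function in the plane, with
iterates $f^n$. Among the points at which all iterates are defined we
consider the escaping set
\[
I(f)=\{z\in\C: f^n(z)\to\infty \text{ as } n\to\infty\}
\]
and, for $R>0$, the larger set
\[
I_R(f)=\Bigl\{z\in\C:\liminf_{n\to\infty}|f^n(z)|\geq R\Bigr\}.
\]
See~\cite{BR} for a survey. We write $\sing(f^{-1})$ for the set of finite
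critical and asymptotic values of~$f$. If this set is bounded, $f$ is said
to belong to the Eremenko--Lyubich class~$\mathcal B$. The order of $f$ is
$\rho(f)=\limsup_{r\to\infty}\log T(r,f)/\log r$, with the notation of
Nevanlinna theory as in~\cite{Hay}, and $\HD$ stands for Hausdorff
dimension.

Kotus and Urba\'nski~\cite{KU} showed that $\HD(I(f))\leq 2M/(1+M)$ for an
elliptic function whose poles have multiplicity at most~$M$. Bergweiler and
Kotus \cite[Theorem~1.1]{BK} extended this as follows.

\begin{thm}\label{thm1}
Let $M\in\N$ and let $f\in\mathcal B$ be transcendental meromorphic of
finite order~$\rho$. If $\infty$ is not an asymptotic value of $f$ and only
finitely many poles of $f$ have multiplicity greater than $M$, then
\[
\HD(I(f))\leq\lim_{R\to\infty}\HD(I_R(f))\leq\frac{2M\rho}{2+M\rho}.
\]
\end{thm}

Our aim is a simpler proof of this theorem. In~\cite{BK}, Koebe's theorems
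are used to compare the components of $\{z:|f(z)|>R\}$ with discs whose
radii are given by the leading Laurent coefficients at the poles. A series
formed from these coefficients is estimated over dyadic annuli, by
comparing areas and applying H\"older's inequality. The components are then
pulled back by compositions of arbitrarily many inverse branches, and the
spherical diameters of the resulting sets are estimated and summed. Mayer
and Urba\'nski~\cite{MU} later proved that, for minimal $M$, the critical
exponent of that series equals $\HD(I(f))$. For the upper bound they
follow~\cite{BK}, as do Bergweiler and Cui in their refinement of the
series estimate \cite[Section~2.1]{BC}.

Here we take the points whose orbits stay near $\infty$ and form the set
$Y$ of all roots, of all orders up to $M$, of their reciprocals. This set
lies in a small disc and is covered by its own images under holomorphic
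maps of that disc. If the $t$-th powers of their Lipschitz constants have
sum less than~$1$, then $Y$ has $t$-dimensional Hausdorff content zero. The
Lipschitz constants are controlled by one area integral and Harnack's
inequality. Thus Koebe's theorems, the Laurent coefficients, the dyadic
decomposition, the iterated covers and the spherical metric all drop out.
The proof is contained in Sections~\ref{prelim} and~\ref{upper}.

Several ingredients come from earlier work. The idea of combining area with
H\"older's inequality is that of~\cite{BK}. The substitution $z=\zeta^{-M}$
was used by Mayer and Urba\'nski \cite[Section~5.2]{MU}, with one branch of
the root in a sector, for their lower bound. The step with Hausdorff content
is a form of the standard upper estimate for iterated function systems
\cite[Chapter~9]{Fal}; for a related covering principle for entire
functions see \cite[Theorem~2.3]{FS}.

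The same variable also shortens the proof of the companion result
\cite[Theorem~1.2]{BK}.

\begin{thm}\label{thm2}
For all $\rho\in(0,\infty)$ and $M\in\N$ there is a function
$f\in\mathcal B$ of order~$\rho$, without the asymptotic value $\infty$ and
with all poles of multiplicity~$M$, such that
\[
\HD(I(f))=\frac{2M\rho}{2+M\rho}<\HD(I_R(f))\quad\text{for every } R>0.
\]
\end{thm}

We prove this in Sections~\ref{lower}--\ref{sharp}, which are not needed
for Theorem~\ref{thm1}. Up to a constant factor the example is the one
in~\cite{BK}. Following~\cite{MU}, we obtain escaping points from a
non-autonomous iterated function system. An elementary mass distribution
argument then takes the place of the dimension theorems quoted in those two
papers.

\section{Notation and a preliminary lemma}\label{prelim}

Let $D(a,r)$ be the open disc with centre $a$ and radius $r$, and put
$\D=D(0,1)$ and $\Delta=\{z\in\C:|z|>1\}$. Exponents attached to $f$ refer
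to iteration, while those attached to other holomorphic functions denote
powers.

For $t>0$ the Hausdorff content of $A\subset\C$ is
\[
\HC^t(A)=\inf\Bigl\{\sum_{i=1}^\infty(\diam A_i)^t:
A\subset\bigcup_{i=1}^\infty A_i\Bigr\}.
\]
It is countably subadditive and finite on bounded sets, and a map with
Lipschitz constant $L$ multiplies it by at most $L^t$. It vanishes for
$t>\HD(A)$ and is positive for $t<\HD(A)$. The preimage of a set of content
zero under a non-constant meromorphic function has content zero, since
such a function is locally bi-Lipschitz outside a countable set.

We use two textbook facts. The first is that the non-zero poles $a$ of $f$
satisfy
\begin{equation}\label{poles}
\sum_a |a|^{-s}<\infty\quad\text{for } s>\rho(f);
\end{equation}
see \cite[p.~26]{Hay}. The second is that if $\sing(f^{-1})\subset\D$ and
$V$ is a component of $f^{-1}(\Delta)$, then $f:V\to\Delta$ is a covering
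\cite[Chapter~XI]{Nev}. By the classification of the coverings of a
punctured disc \cite[Theorem~5.10]{For}, either $f$ has a holomorphic
logarithm in $V$, or $f=1/\phi^m$ with $m\in\N$ and a conformal map $\phi$
of $V$ onto $\D\setminus\{0\}$.

This gives the usual description of $f$ near its poles; compare
\cite[Lemma~2.1]{RS} and \cite[Section~3]{BK}. We include the proof.

\begin{la}\label{chart}
Suppose that $\sing(f^{-1})\subset\D$ and that $\infty$ is not an
asymptotic value of~$f$. Then each component of
$\{z\in\C:1<|f(z)|\leq\infty\}$ contains exactly one pole. If $a$ is a pole
of multiplicity $m_a$ and $U_a$ is its component, there is a conformal map
$\psi_a$ of $\D$ onto $U_a$ with
\begin{equation}\label{normal}
\psi_a(0)=a\quad\text{and}\quad f(\psi_a(\zeta))=\zeta^{-m_a}.
\end{equation}
All but finitely many $U_a$ are contained in $\Delta$.
\end{la}

\begin{proof}
Removing the poles from a component $U$ leaves a component $V$ of
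$f^{-1}(\Delta)$. Lift the ray $[2,\infty)$ to a curve in~$V$. By hypothesis
this curve does not tend to $\infty$, so it accumulates at a pole $a$, and
$a\in U$. As $f$ has no logarithm in a punctured neighbourhood of $a$, we
have $f=1/\phi^m$ as above. With the value $0$ at the poles, $\phi$ becomes
holomorphic in $U$. Since $\phi$ is open, and injective in $V$, it has only
one zero. So $\phi:U\to\D$ is conformal and $m=m_a$, and we let $\psi_a$ be
the inverse of~$\phi$.

Since $f$ is locally injective wherever $|f|=1$, every point of $\C$ has a
neighbourhood which meets at most one $U_a$. Hence the compact set
$\overline\D$ meets only finitely many of them.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{upper}

Replacing $f$ by the conjugate $f(cz)/c$ with large $c$, we may assume that
$\sing(f^{-1})\subset\D$. Fix $q>M\rho$ and define $t$ by
\[
\frac1t=\frac12+\frac1q .
\]
Then $t\to 2M\rho/(2+M\rho)$ as $q\to M\rho$. The sets $I_R(f)$ contain
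$I(f)$ and decrease as $R$ increases, so it is enough to show that one of
them has $t$-dimensional content zero.

Choose $0<\eps<1/(2M)$ so small that
\[
\beta:=\Bigl(\frac1M-\eps\Bigr)\frac{1-\eps}{1+\eps}>\frac{\rho}{q}.
\]
Let $P$ be the set of poles $a$ with $m_a\leq M$ and $U_a\subset\Delta$.
It contains all but finitely many poles. For $a\in P$ we have $|\psi_a|>1$
in $\D$, and we put
\[
L_a=\sup_{D(0,\eps)}\frac{|\psi_a'|}{|\psi_a|^{1+1/M}}
\quad\text{and}\quad
S_a=\sup_{D(0,\eps)}\frac{|\psi_a'|}{|\psi_a|^{1+\eps}}.
\]

\begin{la}\label{series}
We have $\sum_{a\in P}L_a^t<\infty$.
\end{la}

\begin{proof}
The function $\psi_a'/\psi_a^{1+\eps}$ has a holomorphic branch in $\D$.
The mean value inequality for its square, on discs of radius $\frac12$,
gives
\[
S_a^2\leq\frac4\pi\iint_{\D}\frac{|\psi_a'|^2}{|\psi_a|^{2+2\eps}}\,dx\,dy
=\frac4\pi\iint_{U_a}\frac{dx\,dy}{|z|^{2+2\eps}}.
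\]
The $U_a$ are disjoint subsets of $\Delta$, and so
$\sum_{a\in P}S_a^2\leq 4/\eps$.

Harnack's inequality for the positive harmonic function $\log|\psi_a|$ shows
that $|\psi_a|\geq|a|^{(1-\eps)/(1+\eps)}$ in $D(0,\eps)$. Thus
$L_a\leq S_a|a|^{-\beta}$. Since $\beta q>\rho$, H\"older's inequality
and~\eqref{poles} yield
\[
\sum_{a\in P}L_a^t\leq
\Bigl(\sum_{a\in P}S_a^2\Bigr)^{t/2}
\Bigl(\sum_{a\in P}|a|^{-\beta q}\Bigr)^{t/q}<\infty.\qedhere
\]
\end{proof}

After removing finitely many poles from $P$ we therefore have
\begin{equation}\label{small}
M^2\sum_{a\in P}L_a^t\leq\frac12.
\end{equation}
By~\eqref{normal} the sets $\{z\in U_a:|f(z)|\geq2\}$ are compact. Choose
$R>\eps^{-M}>2$ such that $D(0,R)$ contains the finitely many of them with
$a\notin P$. Put
\begin{align*}
X&=\{z\in\C: R<|f^n(z)|<\infty\text{ for all } n\geq0\},\\
Y&=\{\omega\in\C\setminus\{0\}:\omega^{-k}\in X
\text{ for some } k\in\{1,\dots,M\}\}.
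\end{align*}
Then $f(X)\subset X$ and $Y\subset D(0,\eps)$.

For $a\in P$ let $H_a$ consist of all holomorphic branches of
$\psi_a^{-1/k}$ in $\D$, for $k=1,\dots,M$. There are at most $M^2$ of them.
Each such branch $h$ is Lipschitz with constant $L_a$ in $D(0,\eps)$,
because there
\[
|h'|=\frac{|\psi_a'|}{k|\psi_a|^{1+1/k}}\leq L_a.
\]
We claim that
\begin{equation}\label{cover}
Y\subset\bigcup_{a\in P}\;\bigcup_{h\in H_a}h(Y).
\end{equation}
Indeed, let $\omega\in Y$, say $z=\omega^{-k}\in X$ with $k\leq M$. By
Lemma~\ref{chart} and the choice of $R$ we have $z=\psi_a(\zeta)$ for some
$a\in P$ and $\zeta\in\D$. Since $\zeta^{-m_a}=f(z)\in X$ and $m_a\leq M$,
the point $\zeta$ lies in~$Y$. The equation $\omega^{-k}=\psi_a(\zeta)$
says that $\omega=h(\zeta)$ for some $h\in H_a$, as claimed.

From~\eqref{cover} and~\eqref{small} we obtain
\[
\HC^t(Y)\leq M^2\sum_{a\in P}L_a^t\,\HC^t(Y)\leq\frac12\,\HC^t(Y).
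\]
As $Y$ is bounded, its content is finite, and hence zero. Now $1/z\in Y$
for all $z\in X$, so that $\HC^t(X)=0$. Finally,
$I_{2R}(f)\subset\bigcup_{n\geq0}f^{-n}(X)$ gives $\HC^t(I_{2R}(f))=0$.
This proves Theorem~\ref{thm1}.\qed

\medskip

The order of $f$ entered only through Lemma~\ref{series}. For $t=2$ and any
$\eps\in(0,1/(2M))$ that lemma holds without a growth condition, since
$L_a\leq S_a$. So the proof also shows that $I_R(f)$ has zero area for large
$R$ when the order is infinite, which recovers \cite[Theorem~1.3]{BK}.

\section{A lower bound for the Hausdorff dimension}\label{lower}

We turn to Theorem~\ref{thm2}. The next lemma is the familiar lower
estimate for iterated function systems \cite[Chapter~9]{Fal}, with maps
that may change from step to step; see~\cite{RU} for the general theory of
such systems. Put $K=\overline{D(0,\frac12)}$.

\begin{la}\label{mass}
Let $s,c>0$. For $n\in\N$ let $F_n$ be a finite family of continuous maps
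$h:K\to K$, each satisfying
$|h(\zeta)-h(\zeta')|\geq\ell_h|\zeta-\zeta'|$ with some $\ell_h>0$.
Suppose that
\[
\sum_{h\in F_n}\ell_h^s\geq2^s
\quad\text{and}\quad
\dist(h(K),\tilde h(K))\geq c\,2^{-n}
\ \text{ for distinct } h,\tilde h\in F_n.
\]
Let $E$ be the set of all $\omega_0$ for which there are $\omega_n\in K$ and
$h_n\in F_n$ with $\omega_{n-1}=h_n(\omega_n)$ for all $n\in\N$. Then
$\HC^s(E)>0$.
\end{la}

\begin{proof}
Give $h\in F_n$ a probability proportional to $\ell_h^s$, and let $\nu$ be
the product measure on $\prod_nF_n$. The probability of $h$ is at most
$(\ell_h/2)^s\leq2^{-s}$, so $\nu$ has no atoms. To each sequence $(h_n)$
assign a point of $\bigcap_n(h_1\circ\dots\circ h_n)(K)$. Such a point exists
by compactness, and it lies in $E$ because the maps are injective.

Let $A\subset\C$ and let $\Sigma_A$ be the set of sequences whose points lie
in~$A$. If $\Sigma_A$ has more than one element, let $n$ be the first place
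at which its elements do not all agree. With their common entries
$h_1,\dots,h_{n-1}$ put $\ell=\ell_{h_1}\cdots\ell_{h_{n-1}}$. Then
$\diam A\geq c\,2^{-n}\ell$, while the outer measure of $\Sigma_A$ is at
most $(2^{1-n}\ell)^s$. In every case, therefore, this outer measure is at
most $(2\diam A/c)^s$. Summing over a cover of $E$ gives
$\HC^s(E)\geq(c/2)^s$.
\end{proof}

\section{Construction of the example}\label{example}

Let $\mu=2/\rho$. As in \cite[Section~5]{BK}, consider
\[
g=\sum_{k=1}^\infty g_k,\quad\text{where}\quad
g_k=\frac{2}{u_k-1/u_k}\quad\text{and}\quad
u_k(z)=\Bigl(\frac{z}{k^\mu}\Bigr)^k.
\]
The function $g_k$ has $2k$ poles $a$. They are simple, lie on $|z|=k^\mu$
and have residues $\pm a/k$. Differentiation shows that
\begin{equation}\label{ode}
(zg_k')^2=k^2g_k^2(1+g_k^2).
\end{equation}
Write $|z|=x^\mu$. Since
$k|\log(x/k)|\geq k|x-k|/(k+|x-k|)\geq\frac12\min\{k,|x-k|\}$, we have
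\begin{equation}\label{term}
|g_k(z)|\leq\frac1{\sinh(\mu k|\log(x/k)|)}
\leq\frac1{\sinh(\mu k/2)}+\frac1{\sinh(\mu|x-k|/2)}.
\end{equation}
Hence the series defines a meromorphic function in $\C$. If
$|x-n|\leq\frac34$, then $|x-k|\geq|n-k|/4$ for $k\neq n$. So there is a
constant $C$ such that, for all $n\in\N$,
\begin{equation}\label{rest}
|g(z)-g_n(z)|\leq C\quad\text{if } |x-n|\leq\tfrac34.
\end{equation}

By~\eqref{term} and~\eqref{rest}, $g$ is bounded on the union of the circles
$|z|=(n+\frac12)^\mu$. The number of poles in $|z|\leq r$ is asymptotic to
$r^{2/\mu}=r^\rho$. Thus $T(r,g)=N(r,g)+O(1)\sim r^\rho/\rho$ along the radii
of these circles, and $g$ has order $\rho$ since $T(r,g)$ is increasing.

Suppose that $g'(z)=0$ and $|x-n|\leq\frac12$. For some $\eta>0$ depending
only on $\mu$, the estimate~\eqref{rest} holds throughout
$D(z,\eta|z|/n)$. By Cauchy's inequality,
\[
|zg_n'(z)|=|z(g-g_n)'(z)|\leq Cn/\eta.
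\]
Now~\eqref{ode} bounds $g_n(z)$, and hence $g(z)$, independently of $z$
and~$n$. As $g$ is bounded for $x\leq\frac12$, its finite critical values
form a bounded set.

Put $f=(\lambda g)^M$, with $\lambda>0$ so small that $|f|\leq\frac12$ at the
zeros of $f'$ and on the above circles. A curve tending to $\infty$ crosses
all but finitely many of these circles. Hence $\infty$ is not an asymptotic
value of $f$, and $\sing(f^{-1})\subset\D$. Moreover, $f$ has order $\rho$
and all its poles have multiplicity~$M$.

\section{Proof of Theorem~\ref{thm2}}\label{sharp}

Let $f$ be the function just constructed and put $d=2M\rho/(2+M\rho)$, so
that $1+\mu/M=2/d$. Apply Lemma~\ref{chart}, and for each pole $a$ with
$U_a\subset\Delta$ fix a branch $h_a$ of $\psi_a^{-1/M}$ in~$\D$. The maps
$h_a$ are univalent and have disjoint images, because this is true of
the~$\psi_a$.

If $|a|=k^\mu$, then~\eqref{normal} and the value of the residue of $g$
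give $|\psi_a'(0)|=\lambda|a|/k$. Thus
\[
|h_a'(0)|=\frac{\lambda}{Mk}|a|^{-1/M}=\frac\lambda M\,k^{-2/d}.
\]
For distinct $\zeta,\zeta'\in K$, Koebe's one-quarter theorem in
$D(\zeta,|\zeta-\zeta'|/2)$ and the distortion estimate
$|h_a'(\zeta)|\geq\frac4{27}|h_a'(0)|$ yield
\[
|h_a(\zeta)-h_a(\zeta')|\geq\ell_a|\zeta-\zeta'|,
\quad\text{where } \ell_a=\tfrac1{54}|h_a'(0)|.
\]
There are $2k$ poles of modulus $k^\mu$, so $\sum_a\ell_a^d$ diverges like
the harmonic series. Also, $|\psi_a|\geq|a|^{1/3}$ on $K$ by Harnack's
inequality. For each $j\in\N$ we can therefore choose a finite set $P_j$ of
these poles with $\sum_{a\in P_j}\ell_a^d>2^d$ such that
\[
h_a(K)\subset K\quad\text{and}\quad\min_K|\psi_a|\geq j
\quad\text{for } a\in P_j.
\]
Let $\delta_j>0$ be a lower bound for the distances between the disjoint
compact sets $h_a(K)$ with $a\in P_j$.

Given a sequence $(j_n)$ in $\N$, put $F_n=\{h_a:a\in P_{j_n}\}$ and define
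$E$ as in Lemma~\ref{mass}. Let $\omega_0\in E$, with corresponding sequence
$(\omega_n)$. The $\omega_n$ are non-zero, since the $h_a$ omit~$0$. The
points $z_n=\omega_n^{-M}$ satisfy $z_{n-1}=\psi_a(\omega_n)$ for some
$a\in P_{j_n}$, and so
\begin{equation}\label{orbit}
f(z_{n-1})=z_n\quad\text{and}\quad|z_{n-1}|\geq j_n.
\end{equation}

First let $j_n$ be the largest $j\leq n$ with
$\delta_j\geq2^{-n}\delta_1$. Then $j_n\to\infty$, so by~\eqref{orbit} the
function $\omega\mapsto\omega^{-M}$ maps $E$ into $I(f)$.
Lemma~\ref{mass} applies with $s=d$ and $c=\delta_1$. Hence
$\HC^d(I(f))>0$, and together with Theorem~\ref{thm1} this gives
$\HD(I(f))=d$.

Next, given $R>0$, fix $j\geq R$ and let $j_n=j$ for all~$n$. Now
$\omega\mapsto\omega^{-M}$ maps $E$ into $I_R(f)$. By continuity,
$\sum_{a\in P_j}\ell_a^s\geq2^s$ for some $s>d$. Lemma~\ref{mass} with
$c=\delta_j$ yields $\HD(I_R(f))\geq s>d$.\qed

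\end{document}
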